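\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\QSh}{\mathit{QSh}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title{The isomorphism problem for quasi-shuffle bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Iterated integrals multiply by shuffles, and iterated sums by quasi-shuffles. The corresponding Hopf algebras $\Sh(V)$ and $\QSh(V)$ have the same underlying tensor coalgebra, but the second one depends on a commutative product on $V$. Over a field of characteristic zero this dependence is only apparent: by a theorem of Newman--Radford \cite{NR} and Hoffman \cite{Hoffman}, an exponential map identifies the two. This isomorphism is central in the Lie theory of Foissy and Patras \cite{FP1}, who derive it from an embedding of the shuffle operad into the quasi-shuffle operad and classify its natural variants \cite[Sect.~7, 8]{FP1}. It has since been extended to all cofree commutative Hopf algebras \cite{BFT,FP2}. All these results divide by arbitrary integers.

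Without denominators, quasi-shuffle bialgebras are no longer all alike. In characteristic $p$, the Hopf algebra $\QSh(V)$ remembers the \emph{Frobenius module} of $V$, that is, the vector space $V$ with the map $v\mapsto v^p$. Over a perfect field, Kuhn \cite{Kuhn} proved that this is a complete invariant for connected graded algebras of finite type, using the noncommutative Witt vectors of Goerss, Lannes and Morel \cite{GLM}. Newman and Radford had a similar result under a nilpotence hypothesis (see the comparison in \cite[Sect.~1.4]{Kuhn}). The algebra structure alone was studied, for semigroup algebras, by Guo and Xie \cite{GX}. One is led to ask for which rings and algebras the exponential isomorphism survives, and whether the Frobenius module always classifies quasi-shuffle bialgebras.

We answer both questions. Over any commutative ring, and for $V$ projective as a module, $\QSh(V)$ is isomorphic to $\Sh(V)$ if and only if $v^p\in pV$ for all primes $p$ and all $v\in V$. The same kind of criterion holds for every cofree commutative Hopf algebra (Theorem \ref{hoffman}). Over any perfect field of characteristic $p$, we give a complete set of numerical invariants for the quasi-shuffle bialgebras of finitely generated algebras, with no grading or nilpotence assumption (Theorem \ref{classif}). Some of these invariants are Galois-theoretic and are not visible on the Frobenius module. In fact, the Frobenius module is a complete invariant for finitely generated algebras over a field $k$ of characteristic $p$ if and only if $k$ is perfect and all finite Galois groups over $k$ have a normal Sylow $p$-subgroup (Theorem \ref{range}). For arbitrary algebras, it is a complete invariant over no field of characteristic $p$ (Theorem \ref{infinite}). We do not obtain a classification of all the $\QSh(V)$ over an imperfect field or over $\Z$.

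The article is arranged in the following way. Section \ref{sect:2} collects known facts on morphisms of quasi-shuffle bialgebras. Section \ref{sect:3} treats the exponential isomorphism over a ring. Section \ref{sect:4} reduces the construction of morphisms, over a perfect field, to the case of \'etale algebras, which is solved in Section \ref{sect:5}. The classification follows in Section \ref{sect:6}. Section \ref{sect:7} deals with imperfect fields and Section \ref{sect:8} with infinitely generated algebras.

\ \\
{\bf Notations and conventions.}
The ground ring $k$ is an arbitrary commutative ring in Sections \ref{sect:2} and \ref{sect:3}, and a field of characteristic $p>0$ afterwards. Algebras are associative and commutative, with no sign rule, and need not have a unit. The product of $v,w$ in an algebra $V$ is $v.w$, and $v^n$ is a power in $V$. Tensors are written as words $v_1\ldots v_n$, and $v^{\otimes n}$ is the word $v\ldots v$. An isomorphism between quasi-shuffle bialgebras always means an isomorphism of Hopf algebras.

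\section{Morphisms of quasi-shuffle bialgebras}\label{sect:2}

Let $V$ be a $k$-module and $T(V)=k\oplus T^+(V)$ the tensor coalgebra, with the deconcatenation coproduct $\Delta$ and the counit $\varepsilon$. Its primitive part is $V$. We write $\pi$ for the projection on $V$, and $T_{<n}(V)$ for the span of the words of length $<n$. If $V$ is an algebra, the quasi-shuffle product has the empty word as unit and is defined, for letters $a,b$ and words $v,w$, by
$$av\star bw=a(v\star bw)+b(av\star w)+(a.b)(v\star w).$$
We put $\QSh(V)=(T(V),\star,\Delta)$. The zero product on $V$ gives the shuffle Hopf algebra $\Sh(V)=(T(V),\shuffle,\Delta)$.

More generally, a \emph{cofree commutative Hopf algebra} on $V$ is a commutative bialgebra $H=(T(V),*,\Delta)$ whose unit is the empty word. We put $H^+=T^+(V)$. If $C$ is $T(V)$ or $T(V)\otimes T(V)$, a coalgebra morphism $\psi:C\to T(W)$ with $\psi(1)=1$ is determined by $\chi=\pi\circ\psi$, which can be any linear map vanishing on $1$. The component of $\psi$ of length $n\geq1$ is $\chi^{\otimes n}\circ\Delta^{(n-1)}$. Applied to the product of $H$, this formula gives, for words $u,v$ of lengths $m,n$:
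\begin{equation}\label{top}
u*v\equiv u\shuffle v \mod T_{<m+n}(V).
\end{equation}
The following universal property goes back to \cite{NR}.

\begin{lemma}\label{univ}
Let $H$ be a cofree commutative Hopf algebra on $V$ and $W$ an algebra. The map $\psi\mapsto\pi\circ\psi$ is a bijection from Hopf algebra morphisms $H\to\QSh(W)$ to algebra morphisms $H^+\to W$. Moreover, $\psi$ is bijective if and only if its restriction $f:V\to W$ is.
\end{lemma}

\begin{proof}
A coalgebra morphism $\psi$ is multiplicative if and only if the coalgebra morphisms $\psi\circ *$ and $\star\circ(\psi\otimes\psi)$ agree after composition with $\pi$. The first claim follows, as $\pi(u\star v)=\pi(u).\pi(v)$ on $T^+(W)$. An isomorphism is bijective on primitive elements. Conversely, $\psi$ preserves the filtration by length and induces $f^{\otimes n}$ on its $n$-th quotient.
\end{proof}

\begin{defi}
A linear map $f:V\to W$ between algebras is \emph{liftable} if it is the restriction of a Hopf algebra morphism $\QSh(V)\to\QSh(W)$ or, equivalently, of an algebra morphism $(T^+(V),\star)\to W$.
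\end{defi}

Thus $\QSh(V)\cong\QSh(W)$ if and only if there is a liftable bijection $V\to W$, and the inverse of such a bijection is liftable too. The next formula is also known, see \cite{GX}.

\begin{lemma}\label{frob}
If the prime $p$ is zero in $k$, then $(v_1\ldots v_n)^{\star p}=v_1^p\ldots v_n^p$. In particular, liftable maps commute with $p$-th powers.
\end{lemma}

\begin{proof}
The map $(\varepsilon+\pi)^{\otimes N}\circ\Delta^{(N-1)}:\QSh(V)\to(k\oplus V)^{\otimes N}$ is an algebra morphism, injective on $T_{<N+1}(V)$. It sends $v_1\ldots v_n$ to $\sum_{i_1<\dots<i_n}v_1^{(i_1)}\cdots v_n^{(i_n)}$, where $v^{(i)}$ is $v$ placed in the $i$-th factor. Take $N=pn$ and raise to the power $p$.
\end{proof}

We shall also use Radford's theorem \cite{Radford}, in the integral form \cite[Thm 6.1]{Reutenauer}. Let $V$ be free, with a totally ordered basis. For a Lyndon word $l$, the element $\gamma_n(l)=l^{\shuffle n}/n!$ has integer coefficients, and the products
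\begin{equation}\label{radford}
\gamma_{n_1}(l_1)\shuffle\cdots\shuffle\gamma_{n_r}(l_r),\qquad l_1>\dots>l_r,\quad n_i\geq1,
\end{equation}
form a basis of $T(V)$. So $\Sh(V)$ is presented, as a commutative unital algebra, by the generators $\gamma_n(l)$ and the relations $\gamma_i(l)\gamma_j(l)=\binom{i+j}{i}\gamma_{i+j}(l)$.

\section{The exponential isomorphism over a ring}\label{sect:3}

The relevance of divided powers to the structure of commutative Hopf algebras is classical, see Andr\'e \cite{Andre}. Here no system of divided powers is given in advance, and we build one with Lazard's lemma \cite[Lemme 3]{Lazard}, which we recall. For $n\geq2$, put $d_n=p$ if $n$ is a power of a prime $p$, and $d_n=1$ otherwise. Let $c(X,Y)=\sum_{0<i<n}c_iX^iY^{n-i}$ have coefficients in an abelian group $M$, and assume that
\begin{equation}\label{cocycle}
c(X,Y)=c(Y,X),\qquad c(X,Y)+c(X+Y,Z)=c(Y,Z)+c(X,Y+Z).
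\end{equation}
Then there is $a\in M$ such that $c_i=\frac{1}{d_n}\binom ni a$ for all $i$.

\begin{theo}\label{hoffman}
Let $k$ be a commutative ring, $V$ a projective $k$-module and $H$ a cofree commutative Hopf algebra on $V$. The following conditions are equivalent:
\begin{enumerate}
\item There is a Hopf algebra isomorphism $H\to\Sh(V)$ which is the identity on $V$.
\item $H$ and $\Sh(V)$ are isomorphic as augmented algebras.
\item For all primes $p$ and all $x\in H^+$, $x^{*p}\in pH$.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly 1 implies 2. Lemma \ref{frob}, applied to $V/pV$ with the zero product, shows that 2 implies 3. Let us assume 3. We choose a free module $V'$ with an ordered basis, and maps $\rho:V'\to V$ and $\sigma:V\to V'$ such that $\rho\circ\sigma=Id$.

{\it First step.} Let $l$ be a Lyndon word of length $d$ and $g_n=T(\rho)(\gamma_n(l))$. We construct elements $h_n\in H^+$, $n\geq1$, such that
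$$h_n\equiv g_n \mod T_{<nd}(V),\qquad h_i*h_j=\binom{i+j}{i}h_{i+j}.$$
Put $h_1=g_1$. Assume that $h_1,\ldots,h_{n-1}$ are constructed and satisfy the relations with $i+j<n$. Put
$$h(X)=1+\sum_{0<i<n}h_iX^i,\qquad c(X,Y)=\sum_{0<i<n}h_i*h_{n-i}\,X^iY^{n-i}.$$
Then $h(X)*h(Y)\equiv h(X+Y)+c(X,Y)$ modulo terms of degree $>n$. Commutativity and associativity of $*$ imply that $c$ satisfies (\ref{cocycle}). So does $c-g_n((X+Y)^n-X^n-Y^n)$, whose coefficients lie in $M=H^+\cap T_{<nd}(V)$ by (\ref{top}). Hence there is $a\in M$ such that
$$h_i*h_{n-i}=\binom ni g_n+\frac{1}{d_n}\binom ni a,\qquad 0<i<n.$$
If $d_n=1$, we take $h_n=g_n+a$. Otherwise $n=pm$, with $m$ a power of the prime $p$. The relations already known give $h_m^{*(p-1)}=u\,h_{n-m}$, where $u=(n-m)!/m!^{p-1}$. Therefore
$$h_m^{*p}=u\binom nm g_n+\frac up\binom nm a.$$
The integers $u$ and $\frac1p\binom nm$ are prime to $p$, so condition 3 gives $a\in pH$. As $M$ is a direct summand of $H$, we can write $a=pa'$ with $a'\in M$, and we take $h_n=g_n+a'$.

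{\it Second step.} By Radford's theorem, sending each $\gamma_n(l)$ to the corresponding $h_n$ defines an algebra morphism $\theta':\Sh(V')\to H$. It preserves the filtration by length and, by (\ref{top}), induces $T(\rho)$ on the associated graded modules. So $\theta=\theta'\circ T(\sigma)$ is an isomorphism of augmented algebras $\Sh(V)\to H$, equal to the identity on $V$. Then $\pi\circ\theta^{-1}$ is an algebra morphism from $H^+$ to $V$ equipped with the zero product, and it extends $Id_V$. Lemma \ref{univ} gives 1.
\end{proof}

\begin{cor}\label{corhoffman}
Let $V$ be an algebra which is projective as a $k$-module. Then $\QSh(V)\cong\Sh(V)$ if and only if $v^p\in pV$ for all primes $p$ and all $v\in V$.
\end{cor}

\begin{proof}
By Lemma \ref{frob} over $k/pk$, this is condition 3 for $H=\QSh(V)$.
\end{proof}

{\bf Remarks.}
\begin{enumerate}
\item If $\mathbb{Q}\subseteq k$, condition 3 is empty, and we recover the existence of the isomorphisms of \cite{Hoffman,FP1,FP2}. The corollary also applies when the exponential formula is meaningless. For instance, let $k=\Z$ and let $V$ be spanned by the $x^n/n!$, $n\geq1$. The hypothesis holds, although the product of $x$ and $x^2/2$ is not divisible by $2$ in $V$.
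\item Projectivity cannot be omitted. Let $k=\Z$ and $V=(\Z/2)a\oplus(\Z/4)b$, with $a^2=2b$ and $a.b=b^2=0$. Then $v^p\in pV$ for all $p$ and $v$. An isomorphism $\Sh(V)\to\QSh(V)$ would give an algebra morphism $\chi:(T^+(V),\shuffle)\to V$ and a letter $u$ such that $\chi(u)=a$ and $2u=0$. This forces $a^2=\chi(2u\otimes u)=0$, which is false.
\end{enumerate}

\section{Frobenius modules}\label{sect:4}

From now on, $k$ is a field of characteristic $p$. A \emph{Frobenius module} is a vector space with an additive endomorphism $F$ such that $F(\lambda v)=\lambda^pF(v)$. Morphisms, called \emph{$F$-linear maps}, are the linear maps commuting with $F$. An algebra is a Frobenius module for $F(v)=v^p$. By Lemma \ref{frob}, the Frobenius of $\QSh(V)$ acts letter by letter. It therefore preserves the length and is multiplicative for $\shuffle$ as well.

A \emph{string} of length $\ell\in\{1,2,\ldots,\infty\}$ is a Frobenius module with a basis $(F^jb)_{0\leq j<\ell}$, where $F^\ell b=0$ if $\ell$ is finite. An \emph{\'etale algebra} is a finite, possibly empty, product of finite separable extensions of $k$.

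\begin{defi}
Let $k$ be perfect. An algebra $V$ is \emph{admissible} if $V=V_0\oplus N$ as a Frobenius module, where $V_0$ is an \'etale subalgebra and $N$ is a direct sum of strings. We denote by $\nu_\ell(V)$ the number of strings of length $\ell$.
\end{defi}

These data depend only on the Frobenius module. Indeed, $V_0=\bigcap_nF^n(V)$ and
$$\nu_\ell(V)=\dim\frac{\ker F\cap F^{\ell-1}(V)}{\ker F\cap F^\ell(V)}\quad(\ell<\infty),\qquad \nu_\infty(V)=\dim\frac{V}{F(V)+\bigcup_n\ker F^n}.$$

\begin{prop}\label{fg}
Over a perfect field, every finitely generated algebra $V$ is admissible. Moreover, $\nu_\infty(V)=0$ if $V$ is finite-dimensional, and $\nu_\infty(V)=\aleph_0$ otherwise.
\end{prop}

\begin{proof}
We filter by the order of poles at infinity, as in Artin--Schreier theory. Let $I$ be the nilradical of $V$, $\bar V=V/I$ and $A=k\oplus\bar V$. For each minimal prime $\mathfrak p$ of $A$, choose a Noether normalization $k[t_1,\ldots,t_r]\subseteq A/\mathfrak p$. The valuation $-\deg$ of $k(t_1,\ldots,t_r)$ has finitely many extensions $w$ to the fraction field of $A/\mathfrak p$. For $x\in\bar V$, let $d(x)$ be the maximum of $0$ and of the $-w(x)$, over all $\mathfrak p$ and $w$. The function $d$ takes its values in $\frac1e\N$ for some integer $e$. It satisfies $d(x^n)=nd(x)$, and the sets $\bar V_{\leq d}$ and $\bar V_{<d}$ which it defines, for $d>0$, are subspaces.

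Let $C$ be the subalgebra where $d$ vanishes. If $x\in C$, the minimal polynomial over $k(t_1,\ldots,t_r)$ of its image in $A/\mathfrak p$ has coefficients which are polynomials of degree $\leq0$. So $C$ embeds in the product of the algebraic closures of $k$ in the fraction fields of the $A/\mathfrak p$. Hence $C$ is finite-dimensional and reduced. As $k$ is perfect, it is \'etale and $F$ is bijective on it.

For $d>0$, put $G_d=\bar V_{\leq d}/\bar V_{<d}$. The Frobenius induces injections $G_d\to G_{pd}$, whose images are subspaces because $k$ is perfect. For each $d$, choose elements $b\in V$ lifting a basis of a complement of $F(G_{d/p})$ in $G_d$. Since $G_{d/p^j}=0$ for large $j$, the classes of all the $F^jb$ form a basis of $\bigoplus_dG_d$. So the $F^jb$ span a direct sum of infinite strings, which is a complement in $V$ of the preimage $V'$ of $C$.

There is an $m$ such that $F^m(I)=0$. Then $V'=F^m(V')\oplus I$, and $V_0=F^m(V')$ is a subalgebra isomorphic to $C$. The module $I$ is a direct sum of finite strings, by the usual construction of a Jordan basis: for each $\ell$, take a basis of $\ker F\cap F^{\ell-1}(I)$ modulo $\ker F\cap F^\ell(I)$ and choose preimages under $F^{\ell-1}$. So $V$ is admissible.

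Finally, $V$ has at most countable dimension. If it is infinite-dimensional, so is $\bar V$, and $d(x)>0$ for some $x$. Then $G_{nd(x)}\neq0$ for all $n$ prime to $p$, and no string meets two of these degrees.
\end{proof}

{\bf Notations.} We put $D=T^+(V)\shuffle T^+(V)$. A subspace of $T(V)$ is called graded if it is graded by length. A monomial is \emph{reduced} if all its exponents are $<p$.

The next lemma is a form of Borel's structure theorem; for the Lyndon generators, compare \cite[Sect.~3]{GX}.

\begin{lemma}\label{borel}
Let $V$ be an algebra, and $(e_i)$ a homogeneous basis of a graded complement of $D$ in $T^+(V)$. The reduced monomials in the $e_i$, for the product $\star$, form a basis of $T(V)$.
\end{lemma}

\begin{proof}
By (\ref{top}), we may replace $\star$ by $\shuffle$. If $n=\sum a_ip^i$ with $0\leq a_i<p$, the shuffle product of the $\gamma_{p^i}(l)^{\shuffle a_i}$ is a nonzero multiple of $\gamma_n(l)$. By (\ref{radford}) and Lemma \ref{frob}, $\Sh(V)$ is therefore the quotient of the symmetric algebra on $E=Vect(\gamma_{p^i}(l))$ by the $p$-th powers of the elements of $E$. This proves the lemma for the complement $E$.

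Let $E'$ be another graded complement. All elements of $T^+(V)$ have zero $p$-th shuffle power, so the projection $E\to E'$ along $D$ extends to a graded endomorphism of the algebra $\Sh(V)$. It induces the identity on the successive quotients of the powers of $T^+(V)$. Only finitely many of these powers are nonzero in a given length, so it is an automorphism.
\end{proof}

\begin{lemma}\label{extension}
Let $V=V_0\oplus N$ as a Frobenius module, where $V_0$ is a subalgebra. Let $J$ be the span of the words on $V_0\cup N$ having at least one letter in $N$, and $E$ an $F$-stable graded complement of $D\cap J$ in $J$. For any algebra $W$, an algebra morphism $T^+(V_0)\to W$ and an $F$-linear map $E\to W$ have a unique common extension to an algebra morphism $T^+(V)\to W$.
\end{lemma}

\begin{proof}
Shuffles preserve the number of letters in $N$. So the sum of $E$ and of a graded complement of $T^+(V_0)\shuffle T^+(V_0)$ in $T^+(V_0)$ is a graded complement of $D$. Apply Lemma \ref{borel} to $V$ and to $V_0$: as a $\QSh(V_0)$-module, $\QSh(V)$ is free on the reduced monomials in a homogeneous basis of $E$. These monomials span the quotient $U(E)$ of the symmetric algebra on $E$ by the relations $e^p=F(e)$. The natural algebra morphism $\QSh(V_0)\otimes U(E)\to\QSh(V)$ is therefore bijective.
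\end{proof}

\begin{prop}\label{reduction}
Let $k$ be perfect, $V$ an admissible algebra and $W$ any algebra. A linear map $f:V\to W$ is liftable if and only if it is $F$-linear and its restriction to $V_0$ is liftable.
\end{prop}

\begin{proof}
The conditions are necessary. For the converse, we construct a subspace $E$ as in Lemma \ref{extension}. Let $B$ be the union of the bases of the strings of $N$. For a nonempty finite multiset $\mu$ of elements of $B$, let $J_\mu$ be the span of the words on $V_0\cup B$ whose letters in $B$ form $\mu$. Then $J=\bigoplus J_\mu$ and $D\cap J=\bigoplus D_\mu$, where $D_\mu=D\cap J_\mu$.

If $F$ kills an element of $\mu$, then $F(J_\mu)=0$. Otherwise, $F$ maps $J_\mu$ bijectively onto $J_{F\mu}$, because $k$ is perfect and $F$ is bijective on $V_0$. In this case it also maps $D_\mu$ onto $D_{F\mu}$, since every splitting of $F\mu$ into two multisets is the image of a splitting of $\mu$.

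Each $\mu$ can be written uniquely as $F^j\mu_0$, where $\mu_0$ contains the first element of some string. Choose a graded complement $E_{\mu_0}$ of $D_{\mu_0}$ in $J_{\mu_0}$, and put $E_\mu=F^j(E_{\mu_0})$. Then $E=\bigoplus E_\mu$ is an $F$-stable graded complement of $D\cap J$. Its component of length one is $N$. The map $E\to W$ equal to $f$ on $N$ and to $0$ on the other components is $F$-linear, and Lemma \ref{extension} applies.
\end{proof}

{\bf Remark.} A connected graded algebra of finite type has an augmentation ideal which is a direct sum of homogeneous strings \cite[Sect.~2.3]{Kuhn}. In this case $V_0=0$, and the extension constructed above preserves degrees when $f$ does. This gives a short proof of Kuhn's isomorphism theorem for algebras with no sign rule.

\section{\'Etale algebras}\label{sect:5}

{\bf Notations.}
\begin{enumerate}
\item Let $V,W$ be \'etale algebras and $L$ a finite Galois extension of $k$ splitting both, with group $\Gamma$. Let $X$ and $Y$ be the $\Gamma$-sets of nonzero algebra morphisms from $V$ and $W$ to $L$. Then $V\otimes L=L^X$ has a basis of orthogonal idempotents $(\delta_x)_{x\in X}$, and similarly for $W$. Every finite $\Gamma$-set arises in this way.
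\item The stabilizer of $x$ is $\Gamma_x$, and $X^G$ is the set of points fixed by $G$.
\item For a subgroup $G$ of $\Gamma$, let $G^\circ$ be the subgroup generated by the elements of $G$ whose order is a power of $p$. It is normal in $G$, of index prime to $p$. We say that $G$ is \emph{of cyclic type} if $G/G^\circ$ is cyclic.
\end{enumerate}

By Galois descent, a linear map $f:V\to W$ is a matrix over $L$, defined by $f(\delta_x)=\sum_yf_{x,y}\delta_y$, such that $f_{\sigma x,\sigma y}=\sigma(f_{x,y})$ for all $\sigma\in\Gamma$. It is $F$-linear if and only if its entries lie in $\Fp$. In particular, the Frobenius modules $V$ and $W$ are isomorphic if and only if the permutation modules $\Fp[X]$ and $\Fp[Y]$ are.

\begin{prop}\label{matrix}
An $F$-linear map $f:V\to W$ is liftable if and only if $\Gamma_y^\circ\subseteq\Gamma_x^\circ$ whenever $f_{x,y}\neq0$.
\end{prop}

\begin{proof}
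By descent, an algebra morphism $T^+(V)\to W$ is a $\Gamma$-equivariant family of $L$-algebra morphisms $\chi_y:T^+(L^X)\to L$, indexed by $y\in Y$. Words in the $\delta_x$ are fixed by $F$, so $\chi_y$ takes values in $\Fp$ on them. Such a family is determined by one $y$ in each orbit. Hence $f$ is liftable if and only if, for each $y$, there is a $\Gamma_y$-invariant morphism of $\Fp$-algebras $\chi:T^+(\Fp^X)\to\Fp$ such that $\chi(\delta_x)=f_{x,y}$ for all $x$.

{\it Necessity.} Assume that $\Gamma_y^\circ\not\subseteq\Gamma_x^\circ$. Some $\sigma\in\Gamma_y$, of order a power of $p$, moves $x$. Replacing $\sigma$ by one of its powers, we may assume that the orbit of $x$ under $\sigma$ has exactly $p$ elements $x_1,\ldots,x_p$. As the idempotents are orthogonal,
$$\delta_{x_1}\star\cdots\star\delta_{x_p}=\sum_{s\in\mathfrak S_p}\delta_{x_{s(1)}}\ldots\delta_{x_{s(p)}}.$$
The words on the right are permuted by $\sigma$ in orbits of size $p$. Applying $\chi$, we get $f_{x,y}^p=0$.

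{\it Sufficiency.} Fix $y$ and put $Z=X^{\Gamma_y^\circ}$. By hypothesis, $f_{x,y}=0$ for $x\notin Z$. The group $\Gamma_y$ acts on $T(\Fp^Z)$ through a quotient of order prime to $p$. By Maschke's theorem, $D$ has a $\Gamma_y$-stable graded complement $E$ in $T^+(\Fp^Z)$, and $F$ is the identity on $E$. By Lemma \ref{extension} over $\Fp$, with $V_0=0$, there is a unique algebra morphism $T^+(\Fp^Z)\to\Fp$ which sends $\delta_z$ to $f_{z,y}$ and vanishes on the components of $E$ of length $\geq2$. It is invariant by uniqueness. We compose it with the morphism $T^+(\Fp^X)\to T^+(\Fp^Z)$ induced by the restriction of functions.
\end{proof}

{\bf Remark.} The Hopf algebra $\QSh(\Fp^X)$ is the algebra of continuous functions on the free pro-$p$ group generated by $X$. In this language, the necessity reflects the known description of the fixed points of a $p$-group permuting a basis of a free pro-$p$ group, see \cite[Lemma 2.5]{HZ}. We do not use this interpretation.

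\begin{prop}\label{etale}
We have $\QSh(V)\cong\QSh(W)$ if and only if $|X^G|=|Y^G|$ for all subgroups $G\subseteq\Gamma$ of cyclic type.
\end{prop}

\begin{proof}
Let $K$ run over the subgroups such that $K=K^\circ$. Put $X_K=\{x\in X\mid\Gamma_x^\circ=K\}$, and define $Y_K$ similarly. These sets are stable under the normalizer $N_\Gamma(K)$.

{\it First step.} By Proposition \ref{matrix}, liftable maps are the equivariant matrices over $\Fp$ which are block triangular for the partitions $(X_K)$ and $(Y_K)$, ordered by inclusion of the $K$. If such a matrix is invertible, its inverse is triangular too, so its diagonal blocks are isomorphisms of $N_\Gamma(K)$-modules $\Fp[X_K]\cong\Fp[Y_K]$. Conversely, choose such isomorphisms for one $K$ in each conjugacy class and transport them by $\Gamma$. This gives a block diagonal liftable bijection.

{\it Second step.} The group $N_\Gamma(K)/K$ acts on $X_K$ and $Y_K$ with stabilizers of order prime to $p$. So $\Fp[X_K]$ and $\Fp[Y_K]$ are projective modules over this group. Projective modules are determined by their Brauer characters \cite[Sect.~16.1, 18.2]{Serre}, and the Brauer character of a permutation module counts the fixed points of the elements of order prime to $p$. Hence $\QSh(V)\cong\QSh(W)$ if and only if
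\begin{equation}\label{partial}
|(X_{G^\circ})^G|=|(Y_{G^\circ})^G|\quad\mbox{for all $G$ of cyclic type.}
\end{equation}

{\it Last step.} Let $G$ be of cyclic type. Sorting the points $x\in X^G$ according to $\Gamma_x^\circ$, we get
$$|X^G|=\sum_K|(X_K)^{GK}|,$$
where $K=K^\circ$ contains $G^\circ$ and is normalized by $G$. Each $GK$ is of cyclic type, with $(GK)^\circ=K$. The term $K=G^\circ$ is $|(X_{G^\circ})^G|$. By decreasing induction on $|G^\circ|$, condition (\ref{partial}) is equivalent to the one in the statement.
\end{proof}

\section{Classification over a perfect field}\label{sect:6}

Propositions \ref{reduction} and \ref{matrix} describe the action on primitive elements of all Hopf algebra morphisms in the admissible case. The isomorphism problem follows.

\begin{theo}\label{classif}
Let $k$ be a perfect field of characteristic $p$, and let $V,W$ be finitely generated, or more generally admissible, algebras. Let $\Gamma$ be the group of a finite Galois extension splitting $V_0$ and $W_0$, and $X,Y$ the corresponding $\Gamma$-sets. Then $\QSh(V)\cong\QSh(W)$ if and only if:
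\begin{enumerate}
\item $\nu_\ell(V)=\nu_\ell(W)$ for all $\ell\in\{1,2,\ldots,\infty\}$;
\item $|X^G|=|Y^G|$ for all subgroups $G\subseteq\Gamma$ such that $G/G^\circ$ is cyclic.
\end{enumerate}
\end{theo}

\begin{proof}
Let $f:V\to W$ be a liftable bijection, and $\chi:T^+(V)\to W$ an algebra morphism extending it. As $f$ is $F$-linear, 1 holds and $f(V_0)=W_0$. The Frobenius is surjective on $T^+(V_0)$, so $\chi$ maps $T^+(V_0)$ into $\bigcap_nF^n(W)=W_0$. Thus $f$ restricts to a liftable bijection $V_0\to W_0$, and Proposition \ref{etale} gives 2.

Conversely, 2 provides a liftable bijection $V_0\to W_0$, and 1 provides an $F$-linear bijection between the sums of strings. Their direct sum is liftable by Proposition \ref{reduction}.
\end{proof}

To compare condition 2 with the Frobenius module, we use Conlon's theorem \cite{Conlon}, see also \cite[\S81]{CR}: for finite $\Gamma$-sets $X$ and $Y$,
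\begin{equation}\label{conlon}
\Fp[X]\cong\Fp[Y]\iff
\begin{array}{l}|X^G|=|Y^G|\mbox{ for all $G$ of cyclic type}\\ \mbox{such that $G^\circ$ is a $p$-group.}\end{array}
\end{equation}
These $G$ are the $p$-hypoelementary subgroups. The theorem is usually stated over $\Z_p$, which is equivalent because morphisms of permutation modules lift from $\Fp$ to $\Z_p$.

\ \\
{\bf Examples.}
\begin{enumerate}
\item Let $k$ be algebraically closed, and let $V,W$ be the coordinate rings of two reduced affine varieties of positive dimension. Then $\QSh(V)\cong\QSh(W)$ if and only if the varieties have the same number of connected components.
\item Let $k$ be the perfect closure of $\mathbb{F}_2(t)$ and $L=k(j,\theta)$, where $j^2+j+1=0$ and $\theta^3=t$. Then $\Gamma=\mathfrak S_3=\Gamma^\circ$. Put
$$V=L\times k\times k,\qquad W=k(j)\times k(\theta)\times k(\theta).$$
The subgroups of order $1,2,3,6$ have $8,2,2,2$ fixed points in $X$, and $8,2,2,0$ fixed points in $Y$. So $V$ and $W$ have isomorphic Frobenius modules, but $\QSh(V)\not\cong\QSh(W)$.
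\end{enumerate}

\section{Imperfect fields}\label{sect:7}

Over an imperfect field, even nilpotent algebras carry invariants beyond their Frobenius module. In particular, the perfectness hypothesis in Kuhn's theorem is necessary.

\begin{prop}\label{imperfect}
Over every imperfect field, there are two finite-dimensional, positively graded algebras which are isomorphic as graded Frobenius modules and whose quasi-shuffle bialgebras are not isomorphic, even without their gradings.
\end{prop}

\begin{proof}
Let $t\in k\setminus k^p$ and $q=p^4$. The elements $1,t,\ldots,t^{q-1}$ are linearly independent over $k^q$.

{\it First step: two algebras.} Let $V$ be the augmentation ideal of
$$k[x,y,z]/(x^{pq},\ y^{2q},\ z^q-tx^q-t^{2p}y^q),$$
where $x,y,z$ have degree $2$. Put $a=x^q$, $b=y^q$ and $c=z^q=ta+t^{2p}b$, so that $a^p=b^2=0$. The ideal $S$ generated by $a$ and $b$ is killed by $F$. The quotient $V/S$ is the augmentation ideal of $k[x,y,z]/(x^q,y^q,z^q)$, and its nonzero monomials form strings of lengths $\ell_i\leq4$. Let $m_i\in V$ be the first monomials of these strings, and $s_i=F^{\ell_i}(m_i)\in S$.

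Let $W$ be the direct sum of the vector space $S$ and of the span of symbols $w_i^j$, $1\leq j<p^{\ell_i}$. We make it an algebra in which $w_i^j$ is the $j$-th power of $w_i$, with
$$w_i^{p^{\ell_i}}=s_i,\qquad w_i.w_{i'}=0\quad(i\neq i'),\qquad S.W=0.$$
It is graded by giving $w_i$ the degree of $m_i$. The subspace spanned by $S$ and the $F^j(w_i)$ is isomorphic to $V$ as a Frobenius module, through the identity of $S$ and $F^j(w_i)\mapsto F^j(m_i)$. The $w_i^j$ such that $j$ is not a power of $p$ span an $F$-stable complement $R$. Hence $W\cong V\oplus R$ and $W/S\cong V/S\oplus R$, and the algebras
$$V'=V\times W/S,\qquad W'=W\times V/S$$
are isomorphic as graded Frobenius modules.

Both $V/S$ and $W/S$ are killed by $F^4$. So $B=F^4(V')$ is the $k^q$-span of the nonconstant monomials in $a,b,c$, whereas all products vanish on $F^4(W')$, which is contained in $S\subseteq W$.

{\it Second step: a consequence of liftability.} Assume that $\chi:T^+(W')\to V'$ is an algebra morphism which is bijective on $W'$. The letters $a',b',c'$ sent to $a,b,c$ belong to $F^4(W')$, and $c'=ta'+t^{2p}b'$. If $u=w^q$ is any of these three letters, then $u^{\otimes p}=(w^{\otimes p})^{\star q}$ by Lemma \ref{frob}, so $\chi(u^{\otimes p})\in B$. As the products of $a'$ and $b'$ vanish,
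$$c'^{\otimes p}=t^pa'^{\otimes p}+t^{2p^2}b'^{\otimes p}+\sum_{i=1}^{p-1}\frac{t^{i+2p(p-i)}}{i!(p-i)!}\,a'^{\star i}\star b'^{\star(p-i)}.$$
We apply $\chi$. Since $b^2=0$, only the term $i=p-1$ of the sum survives, and
\begin{equation}\label{obstruction}
t^{3p-1}a^{p-1}.b\in B+t^pB+t^{2p^2}B.
\end{equation}

{\it Last step.} We expand elements of $B$ in the linearly independent monomials $a^i.b^j$, $i<p$, $j<2$, and look at the coefficient of $a^{p-1}.b$. It is $t^l$ for $a^{p-1-l}.b.c^l$, where $0\leq l\leq p-1$. It is $l\,t^{2p+l-1}$ for $a^{p-l}.c^l$, where $1\leq l\leq p$, and this vanishes for $l=p$. It is zero for the other monomials in $a,b,c$. So this coefficient maps $B$ into the $k^q$-span of the $t^e$, where
$$e\in\mathcal E=\{0,\ldots,p-1\}\cup\{2p,\ldots,3p-2\}.$$
The set $\mathcal E\cup(\mathcal E+p)\cup(\mathcal E+2p^2)$ does not contain $3p-1$, and its largest element is $2p^2+3p-2<q$. This contradicts (\ref{obstruction}).
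\end{proof}

We can now say exactly when the Frobenius module is a complete invariant.

\begin{theo}\label{range}
For a field $k$ of characteristic $p$, the following conditions are equivalent:
\begin{enumerate}
\item For all finitely generated algebras $V,W$, we have $\QSh(V)\cong\QSh(W)$ if and only if $V$ and $W$ are isomorphic as Frobenius modules.
\item The same holds for all finite-dimensional algebras.
\item The field $k$ is perfect, and the group of every finite Galois extension of $k$ has a normal Sylow $p$-subgroup.
\end{enumerate}
In particular, they hold when $k$ is finite or algebraically closed.
\end{theo}

\begin{proof}
Clearly 1 implies 2. Assume 3. Then $G^\circ$ is a $p$-group for every subgroup $G$ of a finite Galois group $\Gamma$. By (\ref{conlon}), both conditions of Theorem \ref{classif} hold as soon as the Frobenius modules are isomorphic. Together with Lemma \ref{frob}, this gives 1.

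Assume 2. By Proposition \ref{imperfect}, $k$ is perfect. Suppose that a finite Galois group $\Gamma$ has no normal Sylow $p$-subgroup. Then $\Gamma^\circ$ is of cyclic type and is not a $p$-group. Burnside's table of marks is invertible over $\mathbb{Q}$, so there are finite $\Gamma$-sets $X,Y$ such that $|X^G|\neq|Y^G|$ for $G=\Gamma^\circ$ and for no other subgroup. By (\ref{conlon}) and Proposition \ref{etale}, the corresponding \'etale algebras contradict 2.
\end{proof}

\section{Infinitely generated algebras}\label{sect:8}

Some hypothesis such as admissibility is needed in Theorem \ref{classif}, even when $k$ is algebraically closed.

\begin{theo}\label{infinite}
Over every field $k$ of characteristic $p$, there are two algebras of countable dimension whose Frobenius modules are isomorphic and whose quasi-shuffle bialgebras are not.
\end{theo}

\begin{proof}
We work first over $\Fp$, and put $\Lambda=\Fp[F,F^{-1}]$. Every nonzero polynomial in $F$ acts bijectively on the algebra $\bigcup_nx^{1/p^n}\Fp[[x^{1/p^n}]]$: this is clear for $F$, and a polynomial with nonzero constant term is inverted by a power series in $F$. Let $A$ be the smallest subalgebra which contains $x$ and is stable under all these inverses. It is countable, and it is a vector space over the field $\Fp(F)$.

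{\it First step.} We claim that $A^{\otimes n}$ is a free $\Lambda$-module for $n\geq2$. It is a direct sum of copies of $\Fp(t_1)\otimes\cdots\otimes\Fp(t_n)$, on which $F$ acts as $t_1\cdots t_n$. Put $C=\Fp[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Introducing denominators one at a time, we write this tensor product as the union of a chain of submodules which starts with $C$ and has quotients of the form $C/(g(t_i))$. Choose $i'\neq i$ and replace the variable $t_{i'}$ by $t_1\cdots t_n$. This shows that $C$ and $C/(g(t_i))$ are free over $\Lambda$, and proves the claim. Thus $T^+(A)/A$ is free.

Let $U$ be the subalgebra of $(T^+(A),\star)$ generated by the letters. It is a $\Lambda$-submodule and $\Lambda$ is principal, so $U/A$ is free. Let $P$ be the algebra spanned by the $x^r$, with $r>0$ in $\Z[1/p]$. It is free over $\Lambda$, of countably infinite rank. So the algebras
$$V=U\times P,\qquad W=A\times P$$
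both have the Frobenius module $A\oplus\Lambda^{(\N)}$. We extend the scalars to $k$, indicated by a subscript, and suppose that there is a liftable bijection $W_k\to V_k$.

{\it Second step.} Call an element of a Frobenius module \emph{divisible} if it lies in the image of $(F-1)^j$ for all $j$. All elements of $A$ are divisible. A direct sum of copies of $\Lambda_k$ has no nonzero divisible element, since $F-1$ increases by one the difference between the extreme degrees of a nonzero Laurent polynomial. So $A_k$ is the span of the divisible elements, both in $V_k$ and in $W_k$, and our bijection restricts to an $F$-linear automorphism $f$ of $A_k$. Restricting its extension to $T^+(A_k)$ and projecting on $U_k$, we obtain an algebra morphism $\chi:T^+(A_k)\to U_k$ which extends $f$.

By Lemma \ref{borel}, the algebra $U_k$ is presented by the vector space $A_k$ and the relations $a^{\star p}=F(a)$. So $f$ extends to an automorphism of $U_k$, which must be the restriction of $\chi$. Hence $T^+(A_k)=U_k\oplus\ker\chi$, and $T^+(A_k)/U_k\cong\ker\chi$ embeds in $T^+(A_k)/A_k$. By the first step, $T^+(A_k)/U_k$ has no nonzero divisible element.

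{\it Last step.} A $\star$-product of letters is a sum of symmetric tensors, and its longest component is their shuffle product. By induction on the length, all symmetric tensors of positive length $<p$ belong to $U$. For $a,b\in A$, the element
$$(a+b)^{\otimes p}-a^{\otimes p}-b^{\otimes p}-\sum_{i=1}^{p-1}\frac{a^{\star i}\star b^{\star(p-i)}}{i!(p-i)!}$$
is a sum of such tensors. Therefore $a\mapsto a^{\otimes p}$ defines an additive map $A\to T^+(A)/U$, which commutes with $F$. Its image consists of divisible elements. But if $a\neq0$, we can take $a$ in a basis of $A$, and $a^{\otimes p}=\gamma_p(a)$ is then one of the generators used in the proof of Lemma \ref{borel}. So it is not in the span $U$ of the reduced monomials in the letters. This contradicts the second step.
\end{proof}

\end{document}
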